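\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Fb}{\bar F}
\newcommand{\VaR}{\operatorname{VaR}}
\newcommand{\CVaR}{\operatorname{CVaR}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par}
\allowdisplaybreaks

\begin{document}
\title{The Price of a Constant Timeout: Sharp Guarantees for Age-Optimal Preemption Under Arbitrary Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sender that can abort a slow status update must decide how long to let it run. A constant timeout is known to minimize Age of Information (AoI) costs when delays are exponential. We determine how much it can lose under an arbitrary delay distribution, with arbitrary sampling and preemption costs. For the average AoI under generate-at-will sampling, the best constant timeout is within a factor $1/\rho_0=1.432\ldots$ of the best causal policy, where $1-\rho_0=e^{-\rho_0-1/2}$, and no smaller factor is valid. For a general nondecreasing age cost $g$, under both generate-at-will sampling and Poisson arrivals, the worst-case factor is finite if and only if $g$ is doubling. For the Value at Risk (VaR) and the Conditional Value at Risk (CVaR) at level $\alpha$, under generate-at-will sampling and an action-cost budget, the worst-case factor is $(1+o(1))L/\ln L$ as $L=\ln\frac1{1-\alpha}\to\infty$. The results need no density, no moment of the delay, and no solution of an optimality equation.
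\end{abstract}

\begin{IEEEkeywords}
Age of information, preemption, constant threshold, approximation ratio, value at risk, conditional value at risk.
\end{IEEEkeywords}

\begin{table}[t]
\centering
\caption{Guarantees for Constant Preemption Thresholds}
\label{tab:compare}
\begin{tabular}{lllll}
\toprule
\textbf{Literature}&\textbf{Arrival Model}&\textbf{Service Law}&\textbf{Objective}&\textbf{Worst Ratio to the Optimum}\\
\midrule
Champati \emph{et al.} \cite{champati}&Generate-at-will&General&Peak AoI, free actions&$1$\\
Arafa \emph{et al.} \cite{arafa}&Generate-at-will&General&Average AoI&Not bounded there\\
Akar \emph{et al.} \cite{akar}&Poisson&General&Average and peak AoI&Not bounded there\\
Li \emph{et al.} \cite{li}&Both&Exponential&Nondecreasing $g$&$1$\\
\midrule
\textbf{Theorem \ref{thm:mean}}&Generate-at-will&\textbf{Arbitrary}&Average AoI&\textbf{Exactly $1/\rho_0=1.432\ldots$}\\
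\textbf{Theorem \ref{thm:doubling}}&Both&\textbf{Arbitrary}&Nondecreasing $g$&\textbf{Finite iff $g$ is doubling}\\
\textbf{Theorem \ref{thm:tail}}&Generate-at-will&\textbf{Arbitrary}&VaR, CVaR&$(1+o(1))L/\ln L$\\
\bottomrule
\end{tabular}
\end{table}

\section{Introduction}
\IEEEPARstart{T}{he} Age of Information (AoI) at a monitor is the time since its newest update was generated \cite{yates}. Over a channel with random delay, a sender has two ways to control it. It can postpone the next sample \cite{sun}, and it can preempt an update whose service is taking too long. The simplest preemption rule is a timer, which aborts every update that reaches a fixed service age \cite{arafa,akar}.

Li, \.{I}nce, and Uysal \cite{li} recently compared this rule with all causal policies. Their structural theorem \cite[Thm.~3]{li} states that a constant threshold is optimal under exponential service, provided that the average-cost optimality equations have a suitable solution. The proof rests on memorylessness. For other delay laws, their computed thresholds vary with the AoI. Their experiments show a small benefit from this variation for the average cost and a larger one for the CVaR. Experiments cover particular distributions, however, and a designer who installs a timer needs to know more: \emph{How much can a constant threshold lose under the worst delay distribution?}

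We make three contributions, summarized in Table~\ref{tab:compare}.
\begin{itemize}
\item \textbf{Sharp Constant for the Average AoI:} Under generate-at-will (GaW) sampling, we extend the guarantee for constant thresholds from exponential service to every service law. The factor lost is at most $1.432\ldots$, and this number is optimal (Theorem~\ref{thm:mean}). Making the threshold depend on the AoI therefore never saves more than $30.2\%$.
\item \textbf{Classification of Running Costs:} We decide, for every running cost allowed in \cite{li} and for both arrival models, whether a distribution-free factor exists. It does precisely when $g(2x)\le Cg(x)$ for some $C$ (Theorem~\ref{thm:doubling}).
\item \textbf{Sharp Asymptotics for Tail Risk:} Under GaW and a budget, the factor lost in VaR or CVaR is finite at every sufficiently high confidence level, but it diverges as the level tends to one. We find its growth rate, including the leading constant (Theorem~\ref{thm:tail}).
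\end{itemize}

\section{Related Work}
\textbf{Constant Thresholds.}
Arafa \emph{et al.} \cite{arafa} evaluate a fixed cutoff under GaW and show that it is best paired with threshold waiting, which extends the non-preemptive result of Sun \emph{et al.} \cite{sun}. We use their cycle formula and their waiting rule. Akar \emph{et al.} \cite{akar} and Moltafet \emph{et al.} \cite{moltafet} tune rules based on the service age under Poisson arrivals. These papers optimize within a class of rules and do not bound the distance to the causal optimum. For the peak AoI, Champati \emph{et al.} \cite{champati} prove that a fixed threshold is optimal.

\textbf{AoI-Dependent Preemption.}
Our model is that of \cite{li} and its conference version \cite{liisit}, and our test function $G$ in \eqref{eq:G} is the defect in their busy-phase optimality equation. In slotted time, Banerjee and Ulukus \cite{banerjee} study the structure of optimal preemption, and Liyanaarachchi \emph{et al.} \cite{liyana} report numerical gains from thresholds that change with the AoI. We know of no earlier bound on such gains that is uniform in the service law.

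\textbf{Restarting a Single Task.}
Luby \emph{et al.} \cite{luby} show that a constant cutoff minimizes the mean completion time of a restarted task. Van Moorsel and Wolter \cite{moorsel} study restart times for higher moments. The average AoI involves the second moment of the completion time together with the age of the delivered update and the action costs, so the theorem of \cite{luby} does not apply to it.

\section{System Model}
\subsection{Channel and Arrival Models}
The server holds one update at a time, and an update is generated when its service attempt begins. Service times are i.i.d.\ copies of $Y\in(0,\infty)$, with an arbitrary distribution function $F$ and tail $\Fb=1-F$. The AoI $\Delta(t)$ grows at unit rate, and a delivery resets it to the service time of the delivered update. The server starts idle. Beginning service from the idle state costs $\kappa_s\ge0$. A preemption costs $\kappa_p\ge0$ and replaces the update in service by a fresh one at once. A completion takes precedence over a simultaneous preemption.

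\textbf{Generate-at-Will.} The controller chooses when to sample and when to preempt. Nothing new is observed during an attempt until it completes. A causal policy is therefore a rule that selects each idle time, and a timeout in $(0,\infty]$ for each attempt, from the history and an independent randomization. Only finitely many attempts may begin in a bounded interval.

\textbf{Random Arrivals.} Updates arrive in a Poisson process of rate $\nu$. An arrival to an idle server enters service. At any other arrival, the controller causally chooses between discarding it and preempting.

A \emph{running cost} is a nondecreasing $g:\mathbb R_+\to\mathbb R_+$ of at most polynomial growth. For a policy $\pi$, let $\bar g_\pi$ and $\bar K_\pi$ be the upper limits, as $H\to\infty$, of the expected running cost and the expected action cost on $[0,H]$, divided by $H$. Let $\mu_\pi(x)$ be $\bar g_\pi$ for $g=\mathbf 1_{(x,\infty)}$. We write $x_+=\max\{x,0\}$.

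\subsection{Static Policies}
A \emph{static policy} has one threshold $\theta$. Under random arrivals, it preempts at the first arrival at which the service age is at least $\theta$. Under GaW, it gives every attempt the timeout $\theta$. After a delivery of age $W$, it samples when the AoI reaches $Z(W)\ge W$, for a fixed function $Z$. Our upper bounds use only $Z(W)=\max\{W,z\}$, and we call this policy $(z,\theta)$.

Consider GaW and a finite timeout $\theta$, and put $\tau=\min\{Y,\theta\}$, $p=F(\theta)$, and $q=1-p$. If $p>0$, a busy period has length $D=V+W$. Here $W$ has the law of $Y$ given $Y\le\theta$. The time $V$ spent on failed attempts is independent of $W$, and $\Pr\{V=j\theta\}=pq^j$. Define
\begin{equation}\label{eq:notation}
w=\E W,\qquad u=\E V=\frac{q\theta}{p},\qquad m=u+w,\qquad k=\kappa_s+\kappa_p\frac qp .
\end{equation}
Then $\operatorname{Var}V=u(u+\theta)$, and $k$ is the mean action cost per delivery. Between two deliveries, the AoI rises from $W$ to $X+W'$, where $X=Z(W)+V'$ and primes denote independent copies. The mean cycle length is $\E X$, and the mean area is $\E X^2/2+w\E X$. For $g(\Delta)=\Delta$, this gives the formula of \cite{arafa} with action costs added:
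\begin{equation}\label{eq:static}
\bar g+\bar K=w+\frac{\E X^2/2+k}{\E X}.
\end{equation}

\section{Average-Cost Price of a Constant Threshold}
\subsection{Problem Formulation}
An \emph{instance} consists of $F$, $\kappa_s$, $\kappa_p$, and, under random arrivals, $\nu$. The weight on action costs in \cite{li} is absorbed into $\kappa_s$ and $\kappa_p$. Let $\rho^\star$ be the infimum of $\bar g_\pi+\bar K_\pi$ over all causal policies, and let $\rho^{\rm st}$ be the infimum over static policies.

\begin{problem}[Price of a Constant Threshold]
For GaW $(i=G)$ and random arrivals $(i=R)$, find the least $\Gamma_i(g)\in[1,\infty]$ such that $\rho^{\rm st}\le\Gamma_i(g)\rho^\star$ in every instance.
\end{problem}

\subsection{The Sharp Constant Under Generate-at-Will}
Let $\rho_0=0.698\ldots$ be the unique root in $(0,1)$ of $1-\rho_0=e^{-\rho_0-1/2}$, and put $T=\rho_0+1/2$.

\begin{theorem}[Sharp Guarantee for Every Service Law]\label{thm:mean}
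Let $g(\Delta)=\Delta$. Under GaW, for every $F$ and all $\kappa_s,\kappa_p\ge0$,
\begin{equation}
\rho^{\rm st}\le\rho^\star/\rho_0 .
\end{equation}
The constant cannot be reduced, even for absolutely continuous laws with all moments finite. Thus $\Gamma_G(g)=1/\rho_0=1.432\ldots$
\end{theorem}

The proof uses three lemmas. The first is a version of the standard subsolution bound of average-cost control \cite{puterman}. Since the subsolution is bounded, no transversality condition is needed.

\begin{lemma}[Lower Bound for All Causal Policies]\label{lem:verify}
Let $\rho\ge0$, and let $v$ be bounded and Lipschitz with $g-\rho+v'\ge0$ almost everywhere. Suppose that
\begin{equation}\label{eq:G}
G(y,\theta)\triangleq\E\int_0^\tau\bigl(g(y+t)-\rho\bigr)dt+\E[\kappa_s+v(Y);Y\le\theta]+q\bigl(\kappa_p+v(y+\theta)\bigr)-v(y)
\end{equation}
is nonnegative for all $y\ge0$ and $0<\theta<\infty$. Then $\rho^\star\ge\rho$ under GaW.
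\end{lemma}
\begin{proof}
See Appendix~\ref{app:basic}.
\end{proof}

The second lemma is the main step. It provides one subsolution that works for all service laws.

\begin{lemma}[Universal Subsolution]\label{lem:key}
Let $g(\Delta)=\Delta$, and suppose that every policy $(z,\theta)$ has cost at least $1$. Then the hypotheses of Lemma~\ref{lem:verify} hold with $\rho=\rho_0$ and
\begin{equation}\label{eq:v}
v(x)=\begin{cases}x+1-\rho_0-e^{x-T},&0\le x\le T,\\ 1/2,&x\ge T.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:key}.
\end{proof}

The third lemma concerns a family of instances that supplies the lower bounds in all three theorems. Fix $\beta>0$, and let $\varepsilon=n^{-2}$ with $n\ge3$. With probability $\varepsilon$, let $Y$ be uniform on $(0,\varepsilon^2)$. Otherwise, let $Y=E+n^{-1}\mathbf 1_{\{E<1/n\}}$, where $E\sim\mathrm{Exp}(1)$. Then
\begin{equation}\label{eq:family}
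F=\varepsilon\ \text{ on }[\varepsilon^2,1/n],\qquad \Fb(t)\ge(1-\varepsilon)e^{-t},\ \text{ with equality for }t\ge2/n .
\end{equation}
Set $\kappa_s=0$ and $\kappa_p=\beta\varepsilon$, and take $\nu=n^4$ under random arrivals. Call a static policy \emph{short} if $\theta<1/(2n)$ and \emph{long} otherwise. Let $\pi_S$ be the following policy. It never waits deliberately, it uses the threshold $2/n$ for attempts that begin at an AoI below $S$, and it uses the threshold $\varepsilon^2$ for all other attempts.

\begin{lemma}[Two-Scale Instances]\label{lem:family}
Fix $\beta,S,x>0$ and a running cost $g$. The following statements hold in both arrival models.
\begin{itemize}
\item[(a)] As $n\to\infty$, we have $\bar g_{\pi_S}\to\int_0^Sg(t)e^{-t}dt/(1-e^{-S})$ and $\bar K_{\pi_S}\to\beta/(e^S-1)$.
\item[(b)] For large $n$, every short policy has $\mu(x)\ge1-3x\bar K/\beta$, and every long policy has $\mu(x)\ge e^{-x}/2$.
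\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:basic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
By \eqref{eq:static}, $\rho^{\rm st}$ is finite, and we may assume that it is positive. Dividing all times by $\rho^{\rm st}$ and both action costs by $(\rho^{\rm st})^2$ divides the cost of every policy by $\rho^{\rm st}$. In the rescaled instance, Lemmas~\ref{lem:verify} and~\ref{lem:key} give $\rho^\star\ge\rho_0$.

For sharpness, take the two-scale instances with $\beta=1/2$. Since $\E X^2\ge(\E X)^2+u^2$, the cost \eqref{eq:static} is at least $w+\sqrt{u^2+2k}\ge\max\{m,\sqrt{2k}\}$. This also holds for $\theta=\infty$, with $u=0$, and the cost is infinite if $p=0$. A short policy has $p\le\varepsilon$, so $2k\ge1-\varepsilon$. By \eqref{eq:family}, a long policy has
\[
m=\frac{\int_0^\theta\Fb(t)\,dt}{F(\theta)}\ge\frac{(1-\varepsilon)(1-e^{-\theta})}{\varepsilon+1-e^{-\theta}}\ge1-O(1/n).
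\]
Hence $\liminf_n\rho^{\rm st}\ge1$. On the other hand, Lemma~\ref{lem:family}(a) and $e^{-T}=1-\rho_0$ show that the cost of $\pi_T$ tends to
\[
\frac{1-(1+T)e^{-T}+e^{-T}/2}{1-e^{-T}}=\frac{1-(1+\rho_0)(1-\rho_0)}{\rho_0}=\rho_0 .\qedhere
\]
\end{proof}

The extremal channel offers two ways to deliver. Moderately frequent restarts are almost free and deliver at rate one. Very frequent restarts deliver almost immediately, at a mean cost of $1/2$. A timer must commit to one of them, whereas $\pi_T$ tries the first and pays for the second only when the AoI becomes large. These service laws converge to $\mathrm{Exp}(1)$ in total variation. The worst case thus lies arbitrarily close to the law for which \cite[Thm.~3]{li} shows no loss.

\subsection{General Running Costs and Random Arrivals}
A running cost is \emph{doubling} if $g(2x)\le Cg(x)$ for some $C\ge1$ and all $x>0$.

\begin{theorem}[Running Costs With a Finite Price]\label{thm:doubling}
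For each $i\in\{G,R\}$, we have $\Gamma_i(g)<\infty$ if and only if $g$ is doubling. In that case, $\Gamma_i(g)$ is bounded in terms of $C$ alone.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:doubling}.
\end{proof}

All powers $\Delta^\ell$ and all concave running costs are doubling. The violation indicator $\mathbf 1_{\{\Delta>\eta\}}$ and the hinge $(\Delta-\eta)_+$, with $\eta>0$, are not.

\begin{remark}[The Two Models Have Different Constants]\label{rem:two}
For $g(\Delta)=\Delta$, we have $\Gamma_R(g)\ge2$. Take $\nu=1$ and $\kappa_p=0$, and let $Y$ equal $t$ or $\ell=2e^t$ with equal probabilities. The mean time between deliveries is $1+A/p$, where $A$ is the mean length of an attempt and $p$ is its success probability. A threshold $\theta\le t$ has $A\le1+\theta\le e^\theta$ and $p\ge e^{\theta-t}/2$. A threshold $\theta\ge t$ has $A\le(t+\ell)/2$ and $p\ge1/2$. So $A/p\le\ell+t$ for every threshold. The rule that preempts only at service ages outside $(t,\ell-t)$ has $A\to2$ and $p\sim1/\ell$ as $t\to\infty$. Letting $\kappa_s\to\infty$ and then $t\to\infty$ proves the claim.
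\end{remark}

\section{Budget-Constrained Tail-Risk Price}
\subsection{Problem Formulation}
This section concerns GaW. Put $\delta=1-\alpha$ and $L=\ln(1/\delta)$. Using the representation of \cite{rockafellar} for the CVaR, define
\[
\VaR_\alpha(\pi)=\inf\{x\ge0:\mu_\pi(x)\le\delta\},\qquad
\CVaR_\alpha(\pi)=\inf_{\eta\ge0}\bigl\{\eta+h_\pi(\eta)/\delta\bigr\},
\]
where $h_\pi(\eta)$ is $\bar g_\pi$ for $g(\Delta)=(\Delta-\eta)_+$. These agree with the definitions in \cite{li} on the policies considered there. Markov's inequality gives $\VaR_\alpha\le\CVaR_\alpha$. A policy is feasible if $\bar K_\pi\le\bar K_{\max}$. As in \cite{li}, the static benchmark may be a mixture that draws one static policy at time zero.

\begin{problem}[Tail-Risk Price]
For either risk measure, find the least $\Gamma_\alpha$ such that, in every instance and for every $\bar K_{\max}>0$, the infimum of the risk over feasible static mixtures is at most $\Gamma_\alpha$ times its infimum over feasible causal policies.
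\end{problem}

\subsection{Sharp Growth Rate}
\begin{theorem}[Price for the VaR and the CVaR]\label{thm:tail}
For both the VaR and the CVaR,
\begin{equation}
\Gamma_\alpha=(1+o(1))\frac{L}{\ln L}\qquad\text{as }\alpha\to1 .
\end{equation}
The upper bound holds with a single policy $(z,\theta)$, without mixing.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:tail}.
\end{proof}

The two-scale instances explain the rate. The policy $\pi_S$ pays for a fast delivery in only a fraction $e^{-S}$ of its cycles, and its AoI essentially never exceeds $S$. A timer with the same budget has two options. It can pay in every cycle and wait for a time of order $e^S$ between samples, or it can accept an exponential tail whose $\alpha$-quantile is $L$. The options balance near $S=\ln L$.

\section{Conclusion}
Under GaW, a constant timeout loses at most a factor $1.432\ldots$ in average cost for the linear AoI, and at most a factor $(1+o(1))L/\ln L$ in VaR or CVaR. Both bounds are sharp. In both arrival models, the doubling condition decides whether a running cost admits a distribution-free guarantee. We have not found sharp constants under random arrivals. For the linear AoI in that model, Theorem~\ref{thm:doubling} and Remark~\ref{rem:two} give only $2\le\Gamma_R<\infty$, and the tail-risk price remains open.

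\appendices
\section{Proofs of Lemmas~\ref{lem:verify} and~\ref{lem:family}}\label{app:basic}

\begin{proof}[Proof of Lemma~\ref{lem:verify}]
Fix a policy and a horizon $H$, and shorten the timeouts so that no attempt runs past $H$. Charge $\kappa_s$ at each delivery and $\kappa_p$ at each expired timeout. These charges exceed the true action cost on $[0,H]$ by at most $\kappa_p$. Let $M(t)$ be the running cost and charges up to time $t$, plus $v(\Delta(t))-\rho t$.

The process $M$ does not decrease while the server is idle. Over an attempt with initial AoI $y$ and timeout $\theta$, its increment is bounded and has conditional mean $G(y,\theta)\ge0$. Let $t_j$ be the end of the $j$th attempt, with $t_j=H$ if fewer than $j$ attempts begin before $H$. Then $\E M(t_j)\ge M(0)$, so the expected true cost on $[0,H]$ is at least $\rho\E t_j-\kappa_p-2\sup|v|$. Since $t_j\uparrow H$, the lemma follows by letting $j\to\infty$ and then $H\to\infty$.
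\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:family}]
(a) Under GaW, every delivery leaves an AoI of at most $2/n$. An attempt with timeout $2/n$ fails with probability $(1-\varepsilon)e^{-2/n}$. The first phase of a cycle therefore has a bounded length that converges in law to $\min\{E,S\}$. It ends without a delivery with probability tending to $e^{-S}$, and its action cost is at most $\beta\varepsilon(nS/2+1)\to0$.

The second phase has a geometric number of attempts with mean $1/\varepsilon$, each of length at most $\varepsilon^2$. All moments of its length tend to zero, and its mean cost tends to $\beta$. Hence the mean length, running cost, and action cost of a cycle tend to $1-e^{-S}$, $\int_0^Sg(t)e^{-t}dt$, and $\beta e^{-S}$, uniformly in its initial AoI. Deliveries in the second phase regenerate the system, so the long-run averages exist and have the stated limits. Under random arrivals, each timeout and each idle period is extended by an independent exponential time of mean $\varepsilon^2$. This changes none of the limits.

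(b) A short policy has success probability at most $\varepsilon+e^{-n^3/2}\le2\varepsilon$ per attempt. Its mean cost per delivery is thus at least $\beta(1-2\varepsilon)/2\ge\beta/3$, and its delivery rate is at most $3\bar K/\beta$. The AoI spends at most time $x$ in $[0,x]$ per cycle, which gives the first bound.

For a long policy and $t>x$, we have $\Delta(t)>x$ unless an attempt begun in $[t-x,t]$ completes by time $t$. Before the first such completion, at most $2nx+1$ attempts begin in this window, and together they are served in it for at most time $x$. By \eqref{eq:family}, none completes with probability at least $(1-\varepsilon)^{2nx+1}e^{-x}$. This is at least $e^{-x}/2$ for large $n$.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}
We write $\rho$ for $\rho_0$. The numerical comparisons use only $0.698<\rho<0.699$. We assume that $G$ is negative somewhere, pass to a minimizer, and reach a contradiction there.

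\step{I. Properties of $v$}
The function $v$ is concave and continuously differentiable, with $v(0)=0$ and $v'(x)=(1-e^{x-T})_+$. Thus $v'(x+t)\ge v'(x)-t$ for $t\ge0$, and
\begin{equation}\label{eq:ode}
x-\rho+v'(x)\ge v(x)\ge0,\quad\text{with equality in the first inequality on }[0,T].
\end{equation}
This verifies the first hypothesis of Lemma~\ref{lem:verify}. For $y\in[0,T]$, put $a=v(y)$ and $b=v'(y)\in[0,\rho]$. Then
\begin{equation}\label{eq:ab}
\frac12-a=-\ln(1-b)-b=\sum_{j\ge2}\frac{b^j}{j},\qquad \rho-b\ge a(1-b).
\end{equation}
Indeed, $(\rho-b)/(1-b)-a=1-e^{-y}-v(y)$ vanishes at $y=0$, and its derivative is $e^{-y}+e^{y-T}-1\ge2e^{-T/2}-1>0$.

Let $\chi(t)=v(t)+t^2/2-\rho t$. We claim that, for all $t,z\ge0$,
\begin{equation}\label{eq:chi}
2v(t)\ge\min\{t,3/4\},\qquad 2\chi(t)\ge\frac{(t-z)_+^2}{1+2(\rho-z)_+^2},\qquad \chi(t)\ge\frac{t^2}{4}.
\end{equation}
On $(0,T]$, the ratio $(\rho t-v(t))/t^2=(1-\rho)(e^t-1-t)/t^2$ increases. For $t\ge T$, it equals $(\rho t-1/2)/t^2\le\rho^2/2$. Hence $2v(t)\ge2\rho t-\rho^2t^2$ for all $t$. This gives the first claim, because $2\rho-3\rho^2/4>1$ and $v$ is nondecreasing.

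For $t\ge1/\rho>T$, we have $2\chi(t)=(t-\rho)^2+1-\rho^2\ge(t-\rho)^2+1/2$. The second claim then follows from the Cauchy--Schwarz inequality. It extends to $t<1/\rho$, because $(t-z)_+^2/t^2$ is nondecreasing and $2\chi(t)/t^2\ge1-\rho^2$ with equality at $t=1/\rho$. The case $z=0$ gives the third claim.

\step{II. Conditions at a Minimizer}
Suppose that $G(y_0,\theta_0)<0$. Since $G$ is nondecreasing in $y$ on $[T,\infty)$, we may take $y_0\le T$. Let $\tilde G(y,\theta)=G(y,\theta)-\kappa_sF(\theta)$. Then $\tilde G(y,0)=\kappa_p$, and for $0\le t\le\theta$,
\begin{equation}\label{eq:increment}
\tilde G(y,\theta)-\tilde G(y,t)=\int_t^\theta\bigl[y+x-\rho+v'(y+x)\bigr]\Fb(x)\,dx-\int_{(t,\theta]}\bigl[\kappa_p+v(y+x)-v(x)\bigr]dF(x).
\end{equation}
So $\tilde G$ is right-continuous in $\theta$ with only downward jumps, and it is uniformly Lipschitz in $y$ on $[0,T]\times[0,\theta_0]$. It is therefore lower semicontinuous and attains its minimum on this rectangle. Fix a minimizer $(y,\theta)$. Since $F(\theta)\le F(\theta_0)$, we still have $G(y,\theta)<0$. By \eqref{eq:ode} and \eqref{eq:increment}, this forces $p>0$.

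Use the notation \eqref{eq:notation}, and define
\[
z=1-m,\qquad K=k+\E\chi(W)\ge0,\qquad \varphi=\frac\theta2-b+\frac{v(y+\theta)-a}{\theta}\ge0 .
\]
Substituting $y-\rho=a-b$ and $q/p=u/\theta$ into \eqref{eq:G} gives
\begin{equation}\label{eq:Psi}
\Psi\triangleq G(y,\theta)/p=K+u\varphi+(\rho-b)w-az<0 .
\end{equation}
Hence $z>0$ and $a>0$, so $y>0$. The derivative $\partial_yG=pm+qv'(y+\theta)-b$ is positive at $y=T$. The minimizer is thus interior in $y$, and
\begin{equation}\label{eq:foc}
b=pm+qv'(y+\theta),\qquad w\le b\le m .
\end{equation}
The inequalities follow from $b-\theta\le v'(y+\theta)\le b$ and $pm=pw+q\theta$.

The policy $(z,\theta)$ costs at least $1$. By \eqref{eq:static}, this says that $\E(X-1+w)^2+2k\ge(1-w)^2$. Here $1-w=z+u$ and $X-1+w=(W-z)_++V'-u$. Therefore
\begin{equation}\label{eq:S}
k+\tfrac12\E(W-z)_+^2\ge\Sigma\triangleq\tfrac12\bigl[z(z+2u)-u\theta\bigr].
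\end{equation}
Together with \eqref{eq:chi}, this gives
\begin{equation}\label{eq:K}
K\ge\lambda\Sigma\qquad\text{whenever}\qquad0\le\lambda\le\frac1{1+2(\rho-z)_+^2}.
\end{equation}

\step{III. The Case $y+\theta<T$}
Put $\xi=(e^\theta-1-\theta)/\theta$. In this case, $v(y+\theta)-a=\theta-(1-b)(e^\theta-1)$, so $\varphi=\chi(\theta)/\theta-(\rho-b)\xi$. Also $v'(y+\theta)=1-(1-b)e^\theta$, so \eqref{eq:foc} becomes $w-u\xi=zb/(1-b)$. By \eqref{eq:ab} and \eqref{eq:chi},
\[
\Psi=K+\frac{u\chi(\theta)}\theta-z\Bigl(a-\frac{b(\rho-b)}{1-b}\Bigr)\ge K+\frac{u\theta}4-\frac{z(1-b)}2 .
\]
If $z\le b$, then \eqref{eq:S} and $t^2\ge(t-z)_+^2+2zt-z^2$ give
\[
K+\frac{u\theta}4\ge\frac{2k+\E W^2+u\theta}{4}\ge\frac{zm}2\ge\frac{z(1-b)}2 .
\]
Suppose instead that $z>b$. Since $b>1-e^{-\theta}\ge\rho\theta/T\ge\theta/2$, we have $W\le\theta<2z$. Thus $(W-z)_+^2/2\le W^2/8\le\chi(W)$, and \eqref{eq:S} gives $K\ge\Sigma$. It follows that
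\[
K+\frac{u\theta}4\ge\frac{z(z+u)}2=\frac{z(1-w)}2\ge\frac{z(1-b)}2 .
\]
Both alternatives contradict \eqref{eq:Psi}.

\step{IV. The Case $y+\theta\ge T$: A Lower Bound on $w$}
Now $v(y+\theta)=1/2$ and $b=pm=pw+q\theta$. We first show that
\begin{equation}\label{eq:aux}
\E\chi(W)+u\varphi\ge(a+b-\rho)w .
\end{equation}
For $b\le1/8$, the right side is nonpositive. For $b>1/8$, \eqref{eq:ab} gives
\[
\theta\varphi\ge\frac{(\theta-b)^2}2+\frac{b^3}3\ge(\theta-b)\sqrt{2b^3/3}\ge\frac{b(\theta-b)}4 .
\]
Since $q(\theta-b)/p=b-w$, the left side of \eqref{eq:aux} is at least $w^2/4+b(b-w)/4\ge bw/4$. Moreover, $a+3b/4=1/2+\ln(1-b)+7b/4$ is largest at $b=3/7$, where it is below $0.691<\rho$. So $b/4\ge a+b-\rho$, which proves \eqref{eq:aux}. Combining it with \eqref{eq:Psi} gives $k<a(z-w)$. Hence
\begin{equation}\label{eq:kappa}
\kappa_pq/a\le p(z-w),\qquad w\le\min\{z,1-z\}\le1/2 .
\end{equation}

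Next we use minimality in $\theta$. By \eqref{eq:ode} and \eqref{eq:increment}, the signed measure
\[
\bigl[\kappa_p+v(y+x)-v(x)\bigr]dF(x)-v(y+x)\Fb(x)\,dx
\]
gives nonnegative mass to every interval $(t,\theta]$. The function $x/v(y+x)$ is continuous and vanishes at $0$, and it is nondecreasing by concavity. Its integral over $(0,\theta]$ against this measure is therefore nonnegative. Using $a\le v(y+x)\le1/2$ and dividing by $p$, we obtain
\begin{equation}\label{eq:M}
w\Bigl(1+\frac{\kappa_p}a\Bigr)\ge\frac{u\theta}2+\E\Bigl[\frac{W^2}2+2Wv(W)\Bigr]\ge\frac{u\theta}2+\frac{3w^2}2 .
\end{equation}
The last step uses \eqref{eq:chi} and $t^2/2+t\min\{t,3/4\}\ge3wt-3w^2/2$. The difference of these two sides is $3(t-w)^2/2$ for $t\le3/4$, and it increases afterwards because $w\le1/2$.

Multiply \eqref{eq:M} by $q$ and apply \eqref{eq:kappa}. Since $qu\theta=p(m-w)^2=bm-2bw+pw^2$ and $q+pz+b=1$, the result is
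\begin{equation}\label{eq:w}
bm\le2w-3w^2 .
\end{equation}

\step{V. The Case $y+\theta\ge T$: The Contradiction}
Substituting \eqref{eq:ab} and $p=b/m$ into \eqref{eq:Psi} gives
\begin{equation}\label{eq:Psi2}
\Psi=K+\frac{u\theta}2+\rho w-\frac z2-m\psi(b),\qquad
\psi(b)\triangleq1+\frac{(1-b)\ln(1-b)}b=\sum_{j\ge1}\frac{b^j}{j(j+1)} .
\end{equation}
We show that $\Psi\ge0$ in each of three regions, which cover all possibilities.

\emph{Region 1: $z\ge2/5$ and $b\le0.345$.}
By \eqref{eq:chi}, $\chi(t)\ge(t-\rho)_+^2/2\ge(t-z)_+^2/2-(\rho-z)_+t$. So \eqref{eq:S} gives $K\ge\Sigma-(\rho-z)_+w$. With $w\le m$, \eqref{eq:Psi2} yields
\[
\Psi\ge\frac{zm}2-(z-\rho)_+w-m\psi(b)\ge m\Bigl(\min\Bigl\{\frac z2,\rho-\frac z2\Bigr\}-\psi(b)\Bigr).
\]
The minimum exceeds $0.198$, while $\psi(b)\le\psi(0.345)<0.197$.

\emph{Region 2: $z\ge2/5$ and $b\ge0.345$.}
Here $2a<0.844<1/1.18$ and $2(\rho-z)_+^2<0.18$, so \eqref{eq:K} applies with $\lambda=2a$. Also $\varphi-a\theta=(1/2-a)(\theta+1/\theta)-b\ge1-2a-b$. Then \eqref{eq:Psi} gives
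\[
\Psi\ge uc_1+wc_2,\qquad c_1=az+1-2a-b,\qquad c_2=\rho-b-az .
\]
We have $c_2\ge0$ by \eqref{eq:ab}, since $z\le1-b$. By \eqref{eq:w}, $w/(u+w)\in[b/2,1]$. By linearity, it suffices to show that $(1-b/2)c_1+(b/2)c_2\ge0$. As $z\ge2/5$, this expression is at least
\[
f(b)\triangleq0.2-0.851b+(0.8-0.3b)(1-2a).
\]
By \eqref{eq:ab}, the last product is a power series in $b$ with nonnegative coefficients, so $f$ is convex on $[0,1)$. Direct evaluation gives $f(0.4)>0.010$ and $|f'(0.4)|<0.011$. The tangent at $0.4$ is thus positive on $[0,1]$, and $f$ lies above it.

\emph{Region 3: $z\le2/5$.}
By \eqref{eq:w}, $bm\le1/3$, so $b\le5/9$. In this range,
\[
\psi(b)-\frac b2\le b^2\Bigl(\frac16+\frac b{12}+\frac{b^2}{20(1-b)}\Bigr)\le\frac{b^2}4 .
\]
The inequality $2(\rho-z)^2\le1-2z$ holds at $z=0$ and $z=2/5$, and hence between them by convexity. So \eqref{eq:K} applies with $\lambda=1/(2m)$.

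Put $x=b-w\ge0$. Then $u\theta=mb-w^2+x^2/q$. If $q=0$, then $x=0$ and the last term is omitted. Let $\gamma=1/(3-5b)$ for $b\le1/2$, and let $\gamma=2$ otherwise. Since $mq=1-z-b$, we have $1-2z\ge\gamma mq$. For $b\le1/2$, this is the inequality $(1-2b)(2-5z)\ge0$. Substituting these facts into \eqref{eq:Psi2} gives
\[
4\Psi\ge4\rho w-2w^2+\frac{(z-w)^2}m+\gamma x^2-b-mb^2 .
\]
Now use $(z-w)^2/m\ge b(z-w)-mb^2/4$ and $b-bz=bm$, and then \eqref{eq:w}:
\begin{align*}
4\Psi&\ge(4\rho-b)w-2w^2+\gamma x^2-(1+5b/4)\,bm\\
&\ge(0.79-3.5b)w+(1+3.75b)w^2+\gamma x^2\\
&=\Bigl(\frac{0.79}b+3.75b-2.5\Bigr)w^2+\Bigl(\frac{0.79}b-3.5\Bigr)wx+\gamma x^2 .
\end{align*}
The equality uses $w+x=b$. By the AM--GM inequality, the coefficient of $w^2$ is at least $0.94$. A second application gives
\[
4\Psi\ge\Bigl(\frac{0.79}b+1.93\sqrt\gamma-3.5\Bigr)wx .
\]
For $b$ in $(0,0.3]$, $[0.3,0.4]$, $[0.4,0.5]$, and $[0.5,0.6]$, the number $\gamma$ is at least $1/3$, $2/3$, $1$, and $2$, respectively. The sum $0.79/b+1.93\sqrt\gamma$ is then at least $3.74$, $3.55$, $3.51$, and $4.04$. Hence $\Psi\ge0$.

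All three regions contradict \eqref{eq:Psi}, and the lemma follows.\hfill$\square$

\section{Proof of Theorem~\ref{thm:doubling}}\label{app:doubling}
\step{I. Necessity}
Suppose that $g$ is not doubling, and fix $S>0$. Choose $x_0>0$ with $g(2x_0)>e^{3S}g(x_0)$. Change the units of time and cost so that $x_0=S$ and $g(2S)=e^{2S}$. Then $g(S)<e^{-S}$. Apply Lemma~\ref{lem:family} with $\beta=S$, $x=2S$, and large $n$. A long policy has $\bar g\ge1/2$. A short policy has either $\bar K\ge1/12$ or $\bar g\ge\mu(2S)\ge1/2$. Thus $\rho^{\rm st}\ge1/12$, while $\limsup_n\rho^\star\le e^{-S}+S/(e^S-1)$. Letting $S\to\infty$ gives $\Gamma_i(g)=\infty$ in both models.

\step{II. The Cost of a Static Policy}
Now let $g$ be doubling. We write $c$ for constants that depend only on $C$, and we put $\Lambda(x)=\int_0^xg$. The doubling condition gives
\[
g(x+y)\le C\bigl(g(x)+g(y)\bigr),\qquad \Lambda(x)\le xg(x)\le2C\Lambda(x),\qquad \Lambda(tx)\le c(1+t)^c\Lambda(x).
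\]
In particular, $\Lambda(x+y)\le c(\Lambda(x)+\Lambda(y))$. Also $\E\Lambda(R)\le c\Lambda(\E R)$ if $R$ is exponential or is a multiple of a geometric variable on $\{1,2,\dots\}$.

Describe a possibly random timeout $\Theta$ by $\sigma(t)=\Pr\{\Theta\ge t\}$, and define the linear functionals
\begin{gather*}
p=\int\sigma\,dF,\qquad q=\sigma(0)-p,\qquad A=\int\sigma\Fb\,dt,\qquad J=\int g\sigma\Fb\,dt,\\
d=A+p/\nu,\qquad B=\kappa_sp+\kappa_pq+J ,
\end{gather*}
where $1/\nu=0$ under GaW. An attempt of length $\tau$ has $\E\tau=A$ and $\E\Lambda(\tau)=J$. Under random arrivals, the threshold $\theta$ corresponds to $\sigma_\theta(t)=e^{-\nu(t-\theta)_+}$.

For a finite threshold with $p>0$, the busy period $D$ satisfies
\begin{equation}\label{eq:rosenthal}
\E\Lambda(D)\le c\bigl(\Lambda(A/p)+J/p\bigr).
\end{equation}
This is an inequality of Rosenthal type (compare \cite{burkholder}), and we prove it directly. Let $N$ be the number of attempts, let $D_j=\tau_1+\dots+\tau_j$, and let $N'=\min\{N,n\}$. Then
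\[
\Lambda(D_{N'})\le C\sum_{j\le N'}\tau_j\bigl(g(D_{j-1})+g(\tau_j)\bigr),\qquad\text{so}\qquad
\E\Lambda(D_{N'})\le C\,\E[AN\,g(D_{N'})]+2C^2J/p .
\]
Apply $xg(y)\le\eta yg(y)+xg(x/\eta)$ with $\eta=1/(4C^2)$. The first term on the right is then at most $\E\Lambda(D_{N'})/2+c\,\E\Lambda(AN)$. Rearranging and letting $n\to\infty$ proves \eqref{eq:rosenthal}.

A delivered age is at most the preceding busy period. So the peak AoI in a cycle is at most the sum of two busy periods and either $z$ (under GaW) or an $\mathrm{Exp}(\nu)$ idle period. Taking $z=0$ under random arrivals, we conclude that
\begin{equation}\label{eq:cycle}
\text{the mean total cost of a cycle is at most }c\bigl(\Lambda(z)+\Lambda(d/p)+B/p\bigr).
\end{equation}

After scaling costs, it suffices to show that if some policy $\pi$ costs less than $1$, then some static policy costs at most $c$. Unless $g\le2$ everywhere, we also scale time so that $g\le2$ on $[0,1)$ and $g>2$ on $(1,\infty)$. For large $H$, the AoI under $\pi$ is then at most $1$ for an expected time of at least $H/2$ in $[0,H]$. Hence $\pi$ makes at least $H/2-1\ge H/3$ deliveries in expectation.

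\step{III. Sufficiency Under Generate-at-Will}
If $g\le2$ everywhere, any finite $\theta$ with $p>0$ and a large $z$ give a cost of at most $3$. Otherwise, shorten the timeouts at $H$ as in Lemma~\ref{lem:verify}, and sum over the attempts of $\pi$. The AoI is at least the service age. So for large $H$, the expected sums of $B$ and of $A$ are each at most $H$, while the expected sum of $p$ is at least $H/3$. Some finite timeout $\theta$ therefore has $B+A\le6p$. The policy $(1,\theta)$ has a mean cycle length of at least $1$, so its cost is at most $c$ by \eqref{eq:cycle}.

\step{IV. Sufficiency Under Random Arrivals}
There are arbitrarily large $H$ with $\E g(\Delta(H))\le1$. For such an $H$, run $\pi$ until the first arrival after $H$, and abort any attempt still in service. The additional cost has a mean bounded independently of $H$.

Define the timeout of an attempt as the service age at which it would be aborted if it did not complete. This is independent of its service time. Let $\sigma(t)$ be the expected number of attempts whose timeout is at least $t$. The attempts and the idle periods after them fill the time from the first arrival to the first arrival after $H$. For large $H$, we thus have $d(\sigma)=H$ and $B(\sigma)\le H$. Unless $g\le2$ everywhere, we also have $p(\sigma)\ge H/3$.

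We now compare $\sigma$ with a mixture of thresholds. A timeout can expire only at an arrival, so $e^{\nu t}\sigma(t)$ is nondecreasing. It is bounded, because we abort at the first arrival after $H$. Hence $\phi(s)=s\,\sigma((\ln s)_+/\nu)$ is nondecreasing and bounded, and $\phi(s)/s$ is nonincreasing. These facts give $\phi(s')\le\phi(s)(1+s'/s)$, so the least concave majorant $\tilde\phi$ satisfies $\phi\le\tilde\phi\le2\phi$. This is the classical bound for quasiconcave functions \cite{bennett}.

The function $\tilde\phi$ is bounded and equals $\sigma(0)s$ on $[0,1]$. Therefore $\tilde\phi(s)=\int\min\{s,e^{\nu\theta}\}M(d\theta)$ for a measure $M$ of mass $\sigma(0)$ on $[0,\infty)$. Equivalently,
\[
\sigma\le\int\sigma_\theta\,M(d\theta)\le2\sigma .
\]
Passing from $\sigma$ to this mixture multiplies each of $p$, $d$, and $J$ by a factor in $[1,2]$, and it does not increase $q$. So there are thresholds $\theta_1$ and $\theta_2$ with
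\begin{equation}\label{eq:twothresholds}
B(\theta_1)\le2d(\theta_1),\qquad B(\theta_2)+d(\theta_2)\le12p(\theta_2),
\end{equation}
where the second is asserted only if $g$ exceeds $2$ somewhere.

The mean cycle length of a threshold is $\ell=d/p$. By \eqref{eq:cycle}, its cost is at most $c(g(\ell)+B/d)$. So $\theta_1$ suffices if $g\le2$ everywhere or if $\ell(\theta_1)\le24$. Otherwise, since $\ell(\theta_2)\le12$ and $\ell$ is continuous, some $\theta$ between $\theta_1$ and $\theta_2$ has $\ell(\theta)=24$. It remains to bound the three terms of $B/d$ at $\theta$. Note that \eqref{eq:twothresholds} gives $\kappa_s\le12$ and $1/\nu\le12$.

First, $\kappa_sp/d\le1/2$. Second, both $q/d$ and $q/p$ are nonincreasing in the threshold. So $\kappa_pq/d\le2$ if $\theta\ge\theta_1$, and $\kappa_pq/d\le1/2$ if $\theta\ge\theta_2$. For the third term, we use the fact that multiplying a weight by a nondecreasing function cannot lower the weighted mean of $g$.
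\begin{itemize}
\item If $\theta\le\theta_1$, then $\sigma_{\theta_1}/\sigma_\theta$ is nondecreasing, and $A(\theta_1)\ge d(\theta_1)/2$. Hence $J/d\le J/A\le J(\theta_1)/A(\theta_1)\le4$.
\item If $\theta\le\theta_2$ and $p\ge1/2$, then $J\le J(\theta_2)\le12\le d$.
\item If $p<1/2$, then $\theta/2\le A\le d<12$. So $\sigma_\theta\Fb/\sigma_{24}$ is nonincreasing, and $J/d\le J/A\le\int g\sigma_{24}\big/\int\sigma_{24}\le c$.
\end{itemize}
Thus $B/d\le c$ at $\theta$, which completes the proof.\hfill$\square$

\section{Proof of Theorem~\ref{thm:tail}}\label{app:tail}
Throughout, $L$ is larger than an absolute constant.

\step{I. Lower Bound}
Take the two-scale instances with $\beta=1$ and $\bar K_{\max}=2/(L\ln L)$, and let $S=\ln(1+L\ln L)$. For large $n$, Lemma~\ref{lem:family}(a) shows that $\pi_S$ is feasible. Applied to the hinge at $\eta=S$, it also shows that $\VaR_\alpha(\pi_S)\le\CVaR_\alpha(\pi_S)\le S+1$.

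Consider a feasible static mixture, and apply Lemma~\ref{lem:family}(b) with $x=L-2$ together with Fatou's lemma. If short policies have weight at least $1/2$, then $\mu(x)\ge1/2-6/\ln L>\delta$. Otherwise, $\mu(x)\ge e^{-x}/4>\delta$. Both risks of the mixture are thus at least $L-2$, and
\[
\Gamma_\alpha\ge\frac{L-2}{S+1}=(1-o(1))\frac L{\ln L}.
\]

\step{II. Upper Bound: Finding a Timeout}
Let $\pi$ be feasible with finite risk. Choose units in which $\bar K_{\max}=1$ and the risk of $\pi$ is less than $1-1/L$. It suffices to find a feasible policy $(z,\theta)$ with risk at most $(1+o(1))L/\ln L$.

For the VaR, set $j=0$ and $g(x)=\mathbf 1_{\{x>1\}}/\delta$. For the CVaR, set $j=1$ and $g(x)=(x-1+1/L)_+/\delta$. In both cases, $\bar g_\pi+\bar K_\pi\le2$ and
\begin{equation}\label{eq:gtail}
g(x)\ge\max\{e^L/L,\ (x-1)^j/\delta\}\ge6\qquad\text{for }x>1 .
\end{equation}
Define
\[
\gamma=\ln\frac L{(\ln L)^2},\qquad U(x)=3e^{\gamma\min\{x,1\}},\qquad Q=U(1)=\frac{3L}{(\ln L)^2},\qquad v(x)=U(x)+3\min\{x,1\}.
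\]
Then $g-3+v'\ge0$ almost everywhere. Since $\rho^\star\le2$, Lemma~\ref{lem:verify} with $\rho=3$ shows that $G(y,\theta)<0$ for some $y$ and some finite $\theta$. Insert $g-3\ge g/2-3\cdot\mathbf 1_{[0,1]}$ and $v(Y)\ge3$ into \eqref{eq:G}. This gives
\begin{equation}\label{eq:witness}
\frac12\,\E\int_y^{y+\tau}g+\kappa_sp+\kappa_pq+qU(y+\theta)<U(y).
\end{equation}
As $U(y)-qU(y+\theta)\le pQ$, it follows that
\begin{equation}\label{eq:cheap}
p>0,\qquad k<Q,\qquad \E\int_y^{y+\tau}g<2pQ .
\end{equation}
Take $z=105Q$. The policy $(z,\theta)$ has a mean cycle length of at least $z>k$, so it is feasible.

\step{III. Upper Bound: Controlling the Peak AoI}
Let $x_0=3+L/\gamma$. We claim that the peak AoI in a cycle of $(z,\theta)$ is at most $z+x_0+R$, for some $R\ge0$ with $\E R^{j+1}\le\delta z$.

Suppose first that $\theta\le3$. Let $s\le3$ be the length of $[y,y+\theta]\cap(1,\infty)$. The quantity $Q\gamma e^{3\gamma}$ grows only polynomially in $L$, so \eqref{eq:gtail} gives
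\[
U(y)e^{\gamma\theta}=U(y+\theta)e^{\gamma s}\le U(y+\theta)+Q\gamma e^{3\gamma}s\le U(y+\theta)+\frac12\int_y^{y+\theta}g .
\]
Multiplying by $q$ and using \eqref{eq:witness}, we obtain $q<e^{-\gamma\theta}$. The busy period therefore satisfies $\Pr\{D>t\}\le q^{\lfloor t/\theta\rfloor}\le e^{-\gamma(t-3)}$. Since $W\le3\le z$, the peak AoI is $z+D$. The variable $R=(D-x_0)_+$ has $\E R^{j+1}\le2\delta/\gamma^{j+1}\le\delta z$, as claimed.

Suppose next that $\theta>3$. By monotonicity and \eqref{eq:gtail}, $\int_y^{y+\tau}g\ge(\tau-1)_+^{j+1}/(2\delta)$. So \eqref{eq:cheap} gives $\E(\tau-1)_+^{j+1}\le4\delta Qp$. Separating successful and failed attempts, we get
\[
\E(W-1)_+^{j+1}\le4\delta Q,\qquad q\theta^{j+1}\le9\delta Qp,\qquad q\le2\delta Q\le1/2 .
\]
Since $\E V=q\theta/p$ and $\E V^2=q(1+q)\theta^2/p^2$, we have $\E V^{j+1}\le27\delta Q$. The peak AoI is $\max\{W,z\}+V'+W'$. This is at most $z+1+R$ with $R=(W-1)_++V'+(W'-1)_+$, and $\E R^{j+1}\le3(4+27+4)\delta Q=\delta z$. The claim holds in this case as well.

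Dividing by the mean cycle length gives $\mu(z+x_0)\le\delta$ when $j=0$, and $h(z+x_0)\le\delta$ when $j=1$. The risk of $(z,\theta)$ is therefore at most
\[
z+x_0+1=\frac{315L}{(\ln L)^2}+\frac{L}{\ln L-2\ln\ln L}+4=(1+o(1))\frac L{\ln L}.
\]
This proves the upper bound.\hfill$\square$

\end{document}
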